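\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MU}{\mathrm{MU}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Abelianization of Equivariant Algebraic Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the equivariant algebraic cobordism of an arbitrary action of a linear algebraic group, up to torsion of bounded exponent, in terms of finitely many diagonalizable subgroups.
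\end{abstract}
\maketitle

\section{Introduction}

Equivariant algebraic cobordism $\Omega^G_*$ was introduced by Deshpande \cite{Des}, Krishna \cite{Kri} and Heller--Malag\'on-L\'opez \cite{HML}. It is the inverse limit of the Levine--Morel cobordism \cite{LM} of Totaro's approximations \cite{Tot} to the Borel construction. The main tool for computing it is reduction to a maximal torus. For $G$ connected reductive and $X$ smooth, it is shown in \cite{HML} that
\[
 \Omega^*_G(X)_\Q\cong\Omega^*_T(X)^W_\Q .
\]
Here each term of the inverse system is tensored with $\Q$ before the limit is taken. For Chow groups this discards only torsion. For cobordism it discards much more. The ring $\Omega^*_{\mu_p}(k)=\LL[[t]]/[p](t)$ is torsion-free, yet it collapses to $\LL\otimes\Q$. Since rational cobordism is determined by Chow groups, the information that is special to cobordism is lost in this way.

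In this paper we determine what is lost. Call a diagonalizable subgroup $A$ of a reductive group $G$ \emph{isolated} if $W(A)=N_G(A)/A$ is finite. There are finitely many conjugacy classes of these. Let $e_A$ be the product of the Euler classes of the nontrivial characters of $\pi_0(A)$. We show in Theorem \ref{main} that there is an integer $N$, depending only on $G$, such that for every $G$-scheme $X$
\[
 \Omega^G_*(X)[1/N]\;\cong\;\prod_{A}\Big(\Omega^A_*(X)[1/N,\,e_A^{-1}]\Big)^{W(A)},
\]
with $A$ running over these classes. The integer is inverted after the limit is taken, and the integral form of the map has kernel and cokernel of bounded exponent. The group may be disconnected, the scheme singular and the stabilizers arbitrary. A non-reductive group is replaced by a Levi subgroup. The factor $A=T$ is the one seen in \cite{HML}; the others come from non-toral abelian subgroups. The proof occupies Section \ref{secmain}.

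Section \ref{secapp} contains applications. After inverting $N$, an equivariant cobordism class is the same as a compatible family of classes for the diagonalizable subgroups (Theorem \ref{descent}). For connected $G$ the kernel of $\Omega^*_G(k)\to\Omega^*_T(k)$ is a torsion group only when $G$ is special, which is a converse to the injectivity theorem of \cite{HML}. Yagita \cite{Yag} conjectured that the algebraic and complex cobordism of $BG$ agree. We show for every $G$ that they agree up to torsion of bounded exponent (Theorem \ref{yagita}). Our method does not decide the integral form of this conjecture, or Totaro's conjecture \cite{Tot} on the Chow ring of $BG$. Section \ref{secother} treats other oriented theories.

The closest earlier result is the Artin induction theorem of Hopkins--Kuhn--Ravenel \cite[Theorem A]{HKR} for finite groups in topology. For finite $G$ our theorem is its algebraic counterpart, and the main point here is the extension to groups of positive dimension. The reduction to abelian stabilizers by a flag bundle is Quillen's \cite{Qui}. Subgroups with finite Weyl group play a similar role in the work of Segal \cite{Seg} and tom Dieck \cite{tD}, and bounded torsion in that of Barthel--Stapleton \cite{BS}. In algebraic $K$-theory there are the decompositions of Vistoli \cite{Vis} and Vezzosi--Vistoli \cite{VV} for actions with finite stabilizers.

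\vspace{.2cm}
{\bf Notation and Conventions.}
The field $k$ is algebraically closed of characteristic zero. Schemes are quasi-projective over $k$, and a $G$-scheme is assumed to carry a linearized ample line bundle, as in \cite{HML}. Subgroups are closed and reductive groups need not be connected. We write $\LL$ for the Lazard ring and $[n](t)$ for the $n$-series of its formal group law. Power series rings are taken in the graded sense.

\section{Preliminaries}

\subsection{Algebraic Cobordism}

\subsubsection{}\label{eqdef}
Let $\{(V_i,U_i)\}$ be a good system of representations of $G$ in the sense of \cite{HML}. Then
\[
 \Omega^G_n(X)=\varprojlim_i\Omega_{n+\dim U_i-\dim G}(X\times^GU_i),\qquad
 \Omega^G_*(X)=\bigoplus_n\Omega^G_n(X).
\]
For a subgroup $H$, the map $\res_{G,H}$ is pull-back along the smooth morphisms $X\times^HU_i\to X\times^GU_i$. If $H$ is a Levi subgroup, these morphisms are towers of torsors under vector bundles, so $\res_{G,H}$ is an isomorphism. \emph{From now on $G$ is reductive.}

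If $A=\G_m^r\times\mu_{n_1}\times\cdots\times\mu_{n_s}$, then $U_i/A$ can be taken to be a tower of $\G_m$-bundles over a product of projective spaces. Therefore
\begin{equation}\label{coeff}
 \Omega^*_A(k)=\varprojlim_i\LL[t_1,\dots,t_{s+r}]\big/\big([n_1](t_1),\dots,[n_s](t_s),\,t_1^i,\dots,t_{s+r}^i\big).
\end{equation}
In particular $\LL[[t_1,\dots,t_{s+r}]]$ surjects onto this ring.

\subsubsection{}
The proof of the localization sequence for $\Omega^G_*$ in \cite{HML} has a gap \cite{KR}, and we do not use that sequence. We argue at each finite level, with uniform bounds, and pass to the limit by the following lemma.

\begin{lemma}\label{limit}
Let $f:M\to M'$ be a morphism of inverse systems of modules. Let $s$ be an endomorphism of both systems which commutes with $f$ and kills its kernel and cokernel at every level. Then there is a morphism $g:M'\to M$ with $gf=s^2$ and $fg=s^2$.
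\end{lemma}
\begin{proof}
Given $y$, choose $x$ with $f(x)=sy$ and set $g(y)=sx$. This does not depend on the choice of $x$, so $g$ is linear and commutes with the transition maps.
\end{proof}

\subsubsection{}\label{higher}
Let $E$ be a module over the motivic spectrum $\MGL$ and write $E_{a,b}(S)$ for the associated Borel--Moore homology of a scheme $S$. We use the following standard properties; see \cite{Deg1,Deg2}.
\begin{enumerate}
\item[(E1)] There are projective push-forwards and smooth pull-backs, which commute in Cartesian squares. A closed subscheme and its open complement give a long exact sequence, natural for both.
\item[(E2)] Chern classes of vector bundles act by commuting nilpotent operators, subject to the formal group law. A morphism from $S$ to a smooth $Q$ makes $\Omega^*(Q)$ act. These operators commute with the maps in (E1), and the projection formula holds.
\item[(E3)] Extended homotopy invariance and the projective bundle formula hold.
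\item[(E4)] Smooth pull-back extends functorially to all morphisms between smooth $S$-schemes, compatibly with (E2). For a closed immersion $i$ of smooth $S$-schemes, $i^*i_*$ is the top Chern class of the normal bundle.
\end{enumerate}
By Levine's theorem \cite{Lev}, sending $[Y\to S]$ to the push-forward of the fundamental class of $Y$ is an isomorphism $\Omega_n(S)\cong\MGL_{2n,n}(S)$. It respects projective push-forwards, smooth pull-backs and Chern classes.

\subsection{Diagonalizable Subgroups}

We use the rigidity of a diagonalizable group $D$ \cite[Expos\'e XI]{SGA3}. Every homomorphism $D_K\to G_K$ over an algebraically closed extension $K$ of $k$ is conjugate to one defined over $k$. If $D\subseteq G$ then $N_G(D)^0=C_G(D)^0$, and this group is reductive.

\begin{lemma}\label{strata}
Let $Y$ be a $G$-scheme whose stabilizers are diagonalizable. Then $Y$ has a finite filtration by invariant closed subsets whose strata $Y_j$ have the following form. There are an invariant morphism $Y_j\to Q_j$ to a smooth connected scheme, a finite \'etale cover $Q_j'\to Q_j$ and a subgroup $D_j$ such that $Y_j\times_{Q_j}Q_j'\cong G/D_j\times Q_j'$.
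\end{lemma}
\begin{proof}
We may assume that $Y$ is reduced. By Rosenlicht's theorem a nonempty invariant open subset has a geometric quotient $Q$, which we may take to be smooth and connected. The geometric generic fiber is a single orbit. By rigidity one of its points has a stabilizer $D$ defined over $k$. The resulting isomorphism with $G/D$ is defined over a finite extension of $k(Q)$, and it spreads out after shrinking $Q$. Now apply Noetherian induction.
\end{proof}

\begin{definition}
A diagonalizable subgroup $A\subseteq G$ is \emph{isolated} if $W(A)=N_G(A)/A$ is finite, or equivalently if $C_G(A)^0=A^0$. We fix a set $\mathcal A$ of representatives for the conjugacy classes of isolated subgroups.
\end{definition}

\begin{lemma}\label{isolated}
\begin{enumerate}
\item Let $D\subseteq G$ be diagonalizable and put $C=C_G(D)^0$. The isolated subgroups $A\supseteq D$ with $A=DA^0$ are exactly the groups $DT$ with $T$ a maximal torus of $C$. Moreover $(DT)^0=T$.
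\item The set $\mathcal A$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $A=DA^0$ be diagonalizable. Then $A^0$ is a torus in $C$ and $C_G(A)^0=C_C(A^0)$. This equals $A^0$ exactly when $A^0$ is a maximal torus of $C$. Conversely, let $T$ be a maximal torus of $C$. Then $DT$ is diagonalizable, and $(DT)^0=T$ because the central torus $D^0$ lies in $T$.

(2) Embed $G$ in $\mathrm{GL}_n$ and let $T_n$ be the diagonal torus. The stabilizers of $G$ on $\mathrm{GL}_n/T_n$ are diagonalizable, so by Lemma \ref{strata} they fall into finitely many conjugacy classes. An isolated subgroup $A$ lies in such a stabilizer $D$. Since $D^0\subseteq C_G(A)^0=A^0$, we have $D^0\subseteq A\subseteq D$, which leaves finitely many choices.
\end{proof}

\section{The Abelianization Theorem}\label{secmain}

\subsection{Statement}

\subsubsection{}\label{idem}
Let $A$ be diagonalizable and put $n=|\pi_0(A)|$. For a character $\chi$ of $A$, write $e(\chi)$ for the first Chern class operator of the associated line bundle. If $\chi$ factors through $\pi_0(A)$, let $\tau_\chi$ be the series $[n](t)/t$ evaluated at $e(\chi)$. Then $\tau_\chi e(\chi)=0$ and $\tau_\chi\equiv n$ modulo $e(\chi)$. After inverting $n$,
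\[
 \epsilon_\chi=1-\tau_\chi/n
\]
is therefore the idempotent which generates the same ideal as $e(\chi)$. It is zero where $e(\chi)$ is nilpotent and is the identity where $e(\chi)$ is invertible.

Let $e_A$ and $\epsilon_A$ be the products of the $e(\chi)$ and of the $\epsilon_\chi$ over the nontrivial characters of $\pi_0(A)$. The operator $\tilde\epsilon_A=\prod(n-\tau_\chi)=n^{n-1}\epsilon_A$ is defined integrally. Call a class \emph{primitive} if it is killed by $\tau_\chi$ for all these $\chi$. The image of $\tilde\epsilon_A$ consists of primitive classes. Once $n$ is inverted, the primitive classes form the image of $\epsilon_A$, which is also the localization at $e_A$.

\begin{theorem}\label{main}
There is an integer $N\geq1$, depending only on $G$, which kills the kernel and cokernel of
\[
 (\tilde\epsilon_A\res_{G,A})_A:\ \Omega^G_*(X)\longrightarrow\prod_{A\in\mathcal A}\Omega^A_*(X)_{\prim}^{W(A)}
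\]
for every $G$-scheme $X$. If $N$ is also divisible by all $|\pi_0(A)|$ and $|W(A)|$, then restriction induces an isomorphism
\[
 \Omega^G_*(X)[1/N]\cong\prod_{A\in\mathcal A}\Big(\Omega^A_*(X)[1/N,\,e_A^{-1}]\Big)^{W(A)} .
\]
For smooth $X$ it is an isomorphism of rings.
\end{theorem}

We always choose $N$ with these divisibility properties. The theorem will be deduced from a statement about all torsors at once.

\begin{theorem}\label{torsors}
Let $E$ be an $\MGL$-module. There is an integer $N\geq1$ such that, for every $G$-torsor $P\to S$, the kernel and cokernel of
\[
 E_{*,*}(S)\longrightarrow\prod_{A\in\mathcal A}E_{*,*}(P/A)^{W(A)}_{\prim}
\]
are killed by $N$. The map is pull-back followed by $\tilde\epsilon_A$.
\end{theorem}

For a single torsor the factors with $A$ disconnected are torsion groups. The content of the theorem is that $N$ does not depend on $P$.

\subsection{A Theory Which Records Uniform Bounds}

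Fix $E$ and a family $(P_\lambda\to S_\lambda)$ of $G$-torsors. For a $G$-scheme $Y$ put
\[
 h(Y)=\Q\otimes\prod_{\lambda}\prod_{a,b}E_{a,b}(Y\times^GP_\lambda).
\]
Products and $\Q\otimes-$ are exact, so the ungraded theory $h$ inherits (E1)--(E4), except that Chern classes need no longer be nilpotent. Homogeneous power series in them still act. An invariant morphism from $Y$ to a smooth $Q$ makes $\Omega^*(Q)$ act on $h(Y)$, and its elements of positive codimension act nilpotently.

The group $W(A)$ acts on the $G$-scheme $G/A$, and the characters of $A$ give equivariant line bundles on it. Define
\[
 h^{\ab}(Y)=\prod_{A\in\mathcal A}\big(\epsilon_A\,h(Y\times G/A)\big)^{W(A)},
\]
and let $\theta_Y:h(Y)\to h^{\ab}(Y)$ be pull-back followed by $\epsilon_A$. Each factor is a natural direct summand of $h(Y\times G/A)$. Hence $h^{\ab}$ has the structures (E1)--(E3), and $\theta$ commutes with them.

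Call $Y$ \emph{good} if $\theta_Y$ is an isomorphism for every family of torsors. Our aim is to show that the point is good.

\begin{lemma}\label{orbits}
Let $Y$ be a $G$-scheme with diagonalizable stabilizers. If every orbit of $Y$ is good, then $Y$ is good.
\end{lemma}
\begin{proof}
By the five lemma we may assume that $Y$ is one stratum in Lemma \ref{strata}. So $Y'=Y\times_QQ'\cong G/D\times Q'$ for a finite \'etale cover $q:Q'\to Q$. Applying the hypothesis on $G/D$ to the family $(P_\lambda\times Q')$ shows that $Y'$ is good.

On both theories, pull-back to $Y'$ followed by push-forward is multiplication by $q_*(1)\in\Omega^0(Q)$. By the generalized degree formula \cite{LM}, $q_*(1)-\deg q$ lies in the ideal generated by classes of positive codimension. It is therefore nilpotent, and $q_*(1)$ acts invertibly. Thus $\theta_Y$ is a retract of $\theta_{Y'}$.
\end{proof}

\begin{lemma}\label{tori}
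Let $C$ be a connected reductive group with maximal torus $T$ and Weyl group $W_C$, and let $G$ act trivially on $C/T$. Then $h(Y)\to h(Y\times C/T)^{W_C}$ is an isomorphism for every $Y$.
\end{lemma}
\begin{proof}
The variety $C/T$ is a tower of affine bundles over the cellular variety $C/B$. Induct on the cells. The long exact sequences break up into split short ones, because the class of each cell extends to a resolution of its closure. So $\Omega^*(C/T)$ is a finite free $\LL$-module, and the external product
\[
 h(Y)\otimes_\LL\Omega^*(C/T)\longrightarrow h(Y\times C/T)
\]
is a $W_C$-equivariant isomorphism. Finally $(\Omega^*(C/T)\otimes\Q)^{W_C}=\LL\otimes\Q$; see \cite{HML}.
\end{proof}

\subsection{Fixed Points}

Fix a diagonalizable subgroup $D\subseteq G$. For a $D$-scheme $Z$ write $h_D(Z)=h(G\times^DZ)$ and $h^{\ab}_D(Z)=h^{\ab}(G\times^DZ)$. Let $\Sigma$ be the multiplicative set generated by the $e(\psi)$, for \emph{all} nontrivial characters $\psi$ of $D$. We need the usual concentration theorem in a uniform form.

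\begin{lemma}\label{conc}
\begin{enumerate}
\item If $Z^D=\varnothing$, then one element of $\Sigma$ kills $E_{*,*}(Z\times^DP)$ for all $D$-torsors $P$.
\item If $Z$ is smooth, then the restriction $\Sigma^{-1}h_D(Z)\to\Sigma^{-1}h_D(Z^D)$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Embed $Z$ equivariantly in a projective space with diagonal action. At each point of $Z$, two coordinates of different weights are nonzero. On an invariant neighborhood their ratio trivializes the line bundle of a nontrivial character. So $Z$ has a finite invariant stratification with some $e(\psi)$ vanishing on each stratum. By (E1) the product of these classes has the required property.

(2) Let $i$ be the inclusion of the smooth subscheme $Z^D$. By (1), $i_*$ becomes an isomorphism after inverting $\Sigma$. On a component $F$ of $Z^D$ the normal bundle is $\bigoplus_{\psi\neq1}N_\psi\otimes\psi$, where the $N_\psi$ are vector bundles on $F$. Its top Chern class is congruent to $\prod e(\psi)^{\mathrm{rk}\,N_\psi}$ modulo the Chern classes of the $N_\psi$. These are finitely many nilpotent operators. Hence $i^*i_*$ becomes invertible, and so does $i^*$.
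\end{proof}

The next result is where the isolated subgroups enter. The part of their fixed loci which survives localization is, modulo the Weyl groups, the variety of maximal tori of $C_G(D)^0$.

\begin{proposition}\label{key}
The map $\Sigma^{-1}\theta_{G/D}:\Sigma^{-1}h_D(k)\to\Sigma^{-1}h^{\ab}_D(k)$ is an isomorphism.
\end{proposition}
\begin{proof}
We have $h(G/D\times G/A)=h_D(G/A)$. By Lemma \ref{conc},
\[
 \Sigma^{-1}h^{\ab}_D(k)=\prod_{A\in\mathcal A}\Big(\epsilon_A\,\Sigma^{-1}h_D\big((G/A)^D\big)\Big)^{W(A)} .
\]
Let $F$ be the component of $(G/A)^D$ through $gA$, so that $D\subseteq gAg^{-1}$. Let $\chi$ be a character of $\pi_0(A)$. Its line bundle restricts on $F$ to $L\otimes\psi$, where $L$ is a line bundle on $F$ and $\psi(d)=\chi(g^{-1}dg)$. Since $c_1(L)$ is nilpotent, $e(\chi)$ is nilpotent on $\Sigma^{-1}h_D(F)$ if $\psi=1$, and is invertible otherwise. So $\epsilon_A$ is the identity on the components which make up
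\[
 Z_A=\{gA\mid D\cdot gA^0g^{-1}=gAg^{-1}\},
\]
and is zero on the others.

Put $C=C_G(D)^0$. By Lemma \ref{isolated}(1), the groups $gAg^{-1}$ which occur here, for all $A\in\mathcal A$, are the groups $DT$ with $T$ a maximal torus of $C$. They are conjugate under $C$. Hence $Z_A$ is nonempty for exactly one $A\in\mathcal A$. After conjugating $D$ we may assume that $A=DT$, and then $Z_A=C\,N_G(A)/A$.

Thus $Z_A$ is a finite union of $C$-orbits, permuted transitively by $W(A)$. They have equal dimension, so they are its connected components. Since $C\cap A\subseteq C_C(T)=T$, the component through $A$ is $C/T$. An element of $C$ normalizes $A$ exactly when it normalizes $T$. So the stabilizer of this component in $W(A)$ is $N_C(T)/T=W_C$. We obtain
\[
 \Sigma^{-1}h^{\ab}_D(k)=\Sigma^{-1}h_D(Z_A)^{W(A)}=\Sigma^{-1}h(G/D\times C/T)^{W_C},
\]
and $\Sigma^{-1}\theta_{G/D}$ is identified with pull-back along the projection to $G/D$. Now apply Lemma \ref{tori}.
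\end{proof}

\begin{proposition}\label{goodorbit}
For every diagonalizable $D\subseteq G$, the $G$-scheme $G/D$ is good.
\end{proposition}
\begin{proof}
By Noetherian induction we may assume that $G/D'$ is good for every proper subgroup $D'$ of $D$. Choose representations $V_1\subseteq V_2\subseteq\cdots$ of $D$ without trivial summand, in which each nontrivial character occurs with multiplicity tending to infinity. Push-forward makes the exact sequences
\[
 \cdots\to h_D(k)\to h_D(V_m)\to h_D(V_m-0)\to h_D(k)\to\cdots
\]
into a direct system. Under homotopy invariance, $h_D(V_m)\to h_D(V_{m+1})$ is multiplication by the Euler class of $V_{m+1}/V_m$. The colimit is therefore an exact sequence
\[
 \cdots\to h_D(k)\to\Sigma^{-1}h_D(k)\to\varinjlim_m h_D(V_m-0)\to h_D(k)\to\cdots .
\]
The transformation $\theta$ maps it to the corresponding sequence for $h^{\ab}_D$. On the second term $\theta$ is an isomorphism by Proposition \ref{key}. On the third it is an isomorphism by Lemma \ref{orbits}, since all stabilizers in $V_m-0$ are proper subgroups of $D$. The five lemma finishes the proof.
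\end{proof}

\begin{proof}[Proof of Theorem \ref{torsors}]
Embed $G$ in $\mathrm{GL}_n$. By Lemma \ref{orbits} and Proposition \ref{goodorbit}, $\mathrm{GL}_n/T_n$ is good. By homotopy invariance so is the variety of complete flags in $k^n$. By the projective bundle formula, $\theta$ for the flag variety is a sum of $n!$ copies of $\theta$ for the point. Hence the point is good.

Take a family in which every isomorphism class of torsors occurs infinitely often. Passing to primitive invariant classes commutes with products and with $\Q\otimes-$. So the product of all the kernels and cokernels in the theorem, over all $\lambda$ and all bidegrees, is a torsion group. If these groups had no common exponent, we could choose elements of unbounded order in distinct factors. This would give an element of infinite order in the product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{torsors} to $E=\MGL$ and the torsors $X\times U_i\to X\times^GU_i$, in bidegrees $(2n,n)$. By Levine's theorem we obtain a morphism of inverse systems of algebraic cobordism groups. Its kernels and cokernels are killed by an integer that is independent of $i$ and $X$. Passing to primitive invariant classes commutes with inverse limits, so Lemma \ref{limit} gives the first assertion. The second follows from \S\ref{idem}. For smooth $X$, restriction and localization are ring homomorphisms.
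\end{proof}

\subsection{Computations}

\begin{lemma}\label{pgroup}
Let $A$ be diagonalizable. If $|\pi_0(A)|$ has two distinct prime divisors, then $e_A=0$. If $\pi_0(A)$ is a $p$-group, then $\Omega^*_A(k)[e_A^{-1}]\otimes\Q\neq0$.
\end{lemma}
\begin{proof}
Let $\chi$ and $\psi$ have distinct prime orders $p$ and $q$. Then $e(\chi)e(\psi)$ is killed by power series with constant terms $p$ and $q$, hence by a unit.

Now let $\pi_0(A)$ be a $p$-group of rank at most $m$, with $m\geq1$. Choose a formal group law of height $m$ over $\Z_p$. Its torsion points over $\overline{\Q}_p$ form the group $(\Q_p/\Z_p)^m$, in which we embed the character group of $\pi_0(A)$. Evaluate \eqref{coeff} at these points, and send the remaining variables to zero. This gives a ring homomorphism $\Omega^*_A(k)\to\overline{\Q}_p$ which does not kill $e_A$.
\end{proof}

\subsubsection{Projective Linear Groups}
Let $A\subseteq\mathrm{PGL}_n$ be diagonalizable, with preimage $\tilde A\subseteq\mathrm{GL}_n$, and let $Z$ be the center of $\tilde A$. Then $k^n=\bigoplus_\psi H_\psi\otimes M_\psi$, where $\psi$ runs over the characters of $Z$ which occur. Each $H_\psi$ is irreducible of dimension $d$, with $d^2=[\tilde A:Z]$.

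The group $C_G(A)^0$ is the image of $\prod\mathrm{GL}(M_\psi)$. So $A$ is isolated exactly when every $M_\psi$ is a line and $Z=\G_m^{n/d}$. In that case the commutator pairing on $\pi_0(A)$ is nondegenerate. The isolated subgroups are thus, up to conjugacy,
\[
 B\times B^*\times\G_m^{n/|B|-1},
\]
one for each abelian group $B$ of order dividing $n$. Only those $B$ of prime power order contribute, the trivial group included. For $G=\mathrm{PGL}_p$ and $A=\mu_p\times\mu_p$ we get
\[
 \Omega^G_*(X)[1/N]\cong\Omega^T_*(X)[1/N]^{S_p}\times\Omega^A_*(X)[1/N,e_A^{-1}]^{\mathrm{SL}_2(\mathbb F_p)} .
\]

\subsubsection{Orthogonal Groups}
Let $A\subseteq\mathrm O_n$ be diagonalizable, with weight spaces $V_\chi$. Its centralizer is the product of the groups $\mathrm O(V_\chi)$ for $\chi^2=1$ and of one group $\mathrm{GL}(V_\chi)$ for each other pair $\{\chi,\chi^{-1}\}$. It follows that the isolated subgroups are, up to conjugacy, the groups $\G_m^r\times B$. Here $B\subseteq\mu_2^{n-2r}$ is any subgroup on which the coordinate characters are pairwise distinct.

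\section{Applications}\label{secapp}

\subsection{Descent to Diagonalizable Subgroups}

Call a family $x_D\in\Omega^D_*(X)[1/N]$, indexed by all diagonalizable $D\subseteq G$, \emph{compatible} if it is preserved by restriction and conjugation.

\begin{theorem}\label{descent}
Every compatible family comes from a unique class in $\Omega^G_*(X)[1/N]$.
\end{theorem}
\begin{proof}
By Theorem \ref{main} there is a unique $x$ with $\epsilon_A\res_{G,A}x=\epsilon_Ax_A$ for all isolated $A$. Put $y_D=x_D-\res_{G,D}x$. Every $D$ lies in an isolated subgroup by Lemma \ref{isolated}, so it is enough to show that $y_A=0$ for $A$ isolated.

For a set $I$ of characters of $\pi_0(A)$, put $\delta_I=\prod_{\chi\notin I}\epsilon_\chi\prod_{\chi\in I}(1-\epsilon_\chi)$. These idempotents sum to $1$. On the image of $\delta_I$, the operator $e(\chi)$ is zero for $\chi\in I$ and invertible otherwise. By the formal group law, $\delta_I=0$ unless $I$ is a subgroup. Suppose then that $I$ is the character group of $A/B$, where $A^0\subseteq B\subseteq A$. The restriction of $\delta_I$ to $B$ is $\epsilon_B$.

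Choose an isolated $A'\supseteq B$ with $A'=BA'^0$. Nontrivial characters of $\pi_0(A')$ remain nontrivial on $B$. Hence
\[
 \res_{A,B}(\delta_Iy_A)=\epsilon_By_B=\epsilon_B\res_{A',B}(\epsilon_{A'}y_{A'})=0 .
\]
Push forward along the finite \'etale maps $X\times^BU_i\to X\times^AU_i$. We find that the class of the $A$-scheme $A/B$ kills $\delta_Iy_A$. By \eqref{coeff} for $A/B$, this class is a power series in the $e(\chi)$, $\chi\in I$, with constant term $[A:B]$. So $[A:B]\,\delta_Iy_A=0$, and $\delta_Iy_A=0$.
\end{proof}

\subsection{Restriction to a Maximal Torus}

\begin{corollary}
Let $G$ be connected, with maximal torus $T$ and Weyl group $W$.
\begin{enumerate}
\item For every $G$-scheme $X$, the cokernel of $\Omega^G_*(X)\to\Omega^T_*(X)^W$ is killed by $N$.
\item The kernel of $\Omega^*_G(k)\to\Omega^*_T(k)$ is a torsion group if and only if $G$ is special.
\end{enumerate}
\end{corollary}
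\begin{proof}
The torus $T$ is isolated, and $\tilde\epsilon_T=1$. This gives (1). If $G$ is special, the kernel in (2) is zero by \cite{HML}.

If $G$ is not special then it has a torsion prime $p$ \cite{Gro}. It therefore contains an elementary abelian $p$-subgroup $D$ which lies in no torus \cite{Ste}. Choose an isolated $A\supseteq D$ with $A=DA^0$. Then $\pi_0(A)$ is a nontrivial $p$-group. By Lemma \ref{pgroup}, the unit of the corresponding factor in Theorem \ref{main} has infinite order. A multiple of it lifts to a class in $\Omega^*_G(k)$ of infinite order which restricts to zero on $T$.
\end{proof}

\subsection{Finite Groups}

\begin{corollary}
Let $G$ be finite. For every $G$-scheme $X$,
\[
 \Omega^G_*(X)[1/N]\cong\prod_A\Big(\Omega^A_*(X^A)[1/N,\,e_A^{-1}]\Big)^{W(A)},
\]
where $A$ runs over the conjugacy classes of abelian subgroups of prime power order, the trivial subgroup included.
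\end{corollary}
\begin{proof}
Every abelian subgroup is isolated, and Lemma \ref{pgroup} removes those whose order is not a prime power. Apply Lemma \ref{conc}(1) to $X-X^A$. One power of $e_A$ then kills the kernel and cokernel of $\Omega_*(X^A\times^AU_i)\to\Omega_*(X\times^AU_i)$ for all $i$. Now use Lemma \ref{limit} and Theorem \ref{main}.
\end{proof}

\subsection{Comparison with Complex Cobordism}

Let $k=\C$. We use two results of Landweber. First, $\MU^*(BG)$ has no elements of infinite filtration \cite{Lan2}, so it equals $\varprojlim\MU^*(U_i/G)$. Second, for $A$ as in \S\ref{eqdef}, the ring $\MU^*(BA)$ is torsion-free and equals $\MU^*[[t_1,\dots,t_{s+r}]]/([n_1](t_1),\dots,[n_s](t_s))$ \cite{Lan1}.

\begin{theorem}\label{yagita}
For every complex linear algebraic group $G$, the kernel and cokernel of $\Omega^*_G(\C)\to\MU^{2*}(BG)$ have finite exponent. So do $\MU^{\mathrm{odd}}(BG)$ and the torsion subgroups of $\Omega^*_G(\C)$ and $\MU^*(BG)$.
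\end{theorem}
\begin{proof}
We may assume that $G$ is reductive. For diagonalizable $A$ consider
\[
 \LL[[t_1,\dots,t_{s+r}]]/([n_j](t_j))\longrightarrow\Omega^*_A(\C)\longrightarrow\MU^{2*}(BA).
\]
The first map is surjective and the composite is bijective, so the second map is bijective.

The theory $Y\mapsto\MU^*(Y(\C))$ is represented by an $\MGL$-module, namely the image of $\MU$ under the right adjoint of Betti realization. By Theorem \ref{torsors} and Lemma \ref{limit}, the map
\[
 \MU^*(BG)\longrightarrow\prod_{A\in\mathcal A}\MU^*(BA)^{W(A)}_{\prim}
\]
has kernel and cokernel of finite exponent. The target is torsion-free and concentrated in even degrees. It is identified with the target in Theorem \ref{main} for $X$ a point, compatibly with the two maps. All the assertions follow.
\end{proof}

\begin{remark}
Kono and Yagita \cite{KY} conjectured that the Brown--Peterson cohomology of $BG$ is even and torsion-free. Theorem \ref{yagita} bounds the exponent of any failure of these properties for complex cobordism. It does not say that there is none.
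\end{remark}

\section{Other Oriented Theories}\label{secother}

Let $R$ be a graded $\LL$-algebra, and put $R_*(S)=\Omega_*(S)\otimes_\LL R$. Define $R^G_*(X)$ from the inverse system $R_*(X\times^GU_i)$ as in \S\ref{eqdef}.

\begin{proposition}
The isomorphism of Theorem \ref{main} holds for $R^G_*$, with $N$ independent of $R$.
\end{proposition}
\begin{proof}
Let $f$ be the morphism of inverse systems in the proof of Theorem \ref{main}, and let $g$ be given by Lemma \ref{limit}. Let $\Pi$ act on the factor $\Omega_*(X\times^AU_i)$ as $\sum_{w\in W(A)}w\circ\tilde\epsilon_A$, rescaled by an integer so that on all factors it is the same multiple of the projector onto primitive invariants. Then $g\Pi$ is defined on $\prod_A\Omega_*(X\times^AU_i)$. The composite $g\Pi f$ is an integer, and $fg\Pi$ is an integer multiple of $\Pi$. These integers may be taken to divide a power of $N$. The two identities are $\LL$-linear, so they survive tensoring with $R$ and passing to the limit.
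\end{proof}

\begin{example}
For the additive formal group law, $R^G_*$ is the equivariant Chow theory of Edidin--Graham \cite{EG}. Here $e_A$ is torsion whenever $A$ is disconnected, so only the maximal torus contributes.
\end{example}

\begin{example}
For the multiplicative formal group law, $e(\chi)$ is a unit multiple of $1-\chi$. If $\pi_0(A)$ is not cyclic, then $\prod_{\chi\neq1}(1-\chi)$ vanishes at every element of $\pi_0(A)$, and so $e_A=0$. The subgroups which remain are the isolated ones with cyclic group of components. These are the algebraic counterparts of Segal's Cartan subgroups \cite{Seg}.
\end{example}

\end{document}
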